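# THE EXACT MINIMAX RISK FOR POINTWISE ESTIMATION OF THE WIGNER FUNCTION IN NOISY QUANTUM HOMODYNE TOMOGRAPHY

Claude

*Autonomous unpublished manuscript*

We consider the estimation of a Wigner function at a point from noisy homodyne data, over the classes $\mathcal A(\beta,r,L)$ of Butucea, Guţă and Artiles. They found the exact asymptotic risk for $r<2$. For the physically important case $r=2$, their bounds differ by a power of $\log n$.

We remove this gap and determine the sharp constant. It is an explicit expression multiplied by a universal factor in $[0.8,1)$, which comes from a classical white noise problem. The explicit expression is the sharp constant for linear estimators, so no kernel estimator is efficient when $r=2$. We also obtain the sharp constant for $r>2$, and thereby one asymptotic formula for all $r>0$.

## 1. Introduction

The Wigner function represents the state of a light mode as a real function on the plane, which integrates to one but may be negative. Quantum homodyne tomography produces samples from its one-dimensional projections, and detector losses add Gaussian noise to them. Recovering the function therefore requires both a Radon inversion and a deconvolution.

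Butucea, Guţă and Artiles [4] studied the pointwise quadratic risk when the Fourier transform of the Wigner function decays like $\exp(-\beta\|w\|^r)$, with $0<r\le2$. For $r<2$ the bias dominates, and they proved that a kernel estimator is efficient. The case $r=2$ covers the smoothness of number, coherent, squeezed and cat states. Here bias and variance have the same order, and their result is

$$c\,(n\log n)^{-\kappa}\le R_n\le C'n^{-\kappa},\qquad \kappa=\frac{\beta}{\beta+\gamma},$$

where $R_n$ is the minimax risk and $\gamma$ is the noise level.

Ideal detectors are treated in [10]. Later work on the noisy model concerns global losses: the density matrix and the $\mathbb L_2$ risk in [1, 2], and the sup-norm risk, up to logarithmic factors, together with an $\mathbb L_2$ lower bound in [15]. In ordinary deconvolution, sharp constants under dominating bias are due to Butucea and Tsybakov [5], and upper bounds in the other regimes can be found in [3, 12]. To our knowledge, the pointwise bounds of [4] have not been improved.

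This paper finds the limit of $n^\kappa R_n$ for $r=2$, and the exact asymptotics of $R_n$ for $r>2$. The difficulty is that the empirical characteristic function near the critical frequency carries coloured noise, whose spectrum is determined by the unknown state. We whiten this noise with an outer function on a strip. This filter preserves the smoothness constraint and multiplies the target by an explicit number. Maximizing that number identifies the least favourable state.

Several ingredients are borrowed.

- The role of the empirical characteristic function near the cut-off was observed by van Es and Uh [19].
- Whitening by outer functions and Nehari's extension problem are classical [9].
- Three-lines arguments were used for minimax rates by Polyanskiy, Suresh and Wu [17]. Carvalho Corso and Ried [6] solved an extremal problem on a strip that is closely related to our linear problem.
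- The theory of linear functionals in white noise is that of [7, 8, 11]. The improvement of a linear minimax estimator by a small nonlinear term is an idea of Sacks and Strawderman [18].

Section 2 lists the physical facts that we need, and Section 3 states the results. Section 4 studies the white noise problem and the filter. Upper bounds are proved in Section 5 and lower bounds in Section 6.

## 2. Physical background of quantum tomography

We use the conventions of [4]; see also [14]. A state is a positive operator $\rho$ of trace one on $\mathbb L_2(\mathbb R)$. Its Wigner function is defined by

$$\widetilde W_\rho(w)=\int e^{i\langle w,z\rangle}W_\rho(z)\,dz=\operatorname{Tr}\big(\rho\, e^{i(w_1\mathbf Q+w_2\mathbf P)}\big).$$

In particular $|\widetilde W_\rho|\le1$. A translate of a Wigner function is again a Wigner function. Measuring the quadrature of phase $\phi$ gives a variable with characteristic function $t\mapsto\widetilde W_\rho(t\cos\phi,t\sin\phi)$.

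The coherent state centred at $x\in\mathbb R^2$ has $\widetilde W(w)=e^{i\langle w,x\rangle-\|w\|^2/4}$. Its photon number is Poisson with mean $\|x\|^2/2$. A rotation invariant mixture of coherent states is diagonal in the number basis.

The $k$-photon state has $\widetilde W(w)=\ell_k(\|w\|^2/2)$, where $\ell_k(y)=e^{-y/2}L_k(y)$ is the Laguerre function. These functions form an orthonormal basis of $\mathbb L_2(0,\infty)$ and satisfy

$$|\ell_k|\le1=\ell_k(0),\qquad \mathcal D\ell_k=(k+\tfrac12)\ell_k,\qquad \mathcal D=-\frac d{dy}\,y\,\frac d{dy}+\frac y4. \tag{1}$$

## 3. Statistical procedure and results

We observe i.i.d. pairs $(Y_\ell,\Phi_\ell)$, $\ell=1,\dots,n$, with

$$Y_\ell=\sqrt\eta\,X_\ell+\sqrt{(1-\eta)/2}\;\xi_\ell .$$

The phase $\Phi_\ell$ is uniform on $[0,\pi]$, $X_\ell$ is the result of measuring the corresponding quadrature, and $\xi_\ell$ is an independent standard Gaussian variable. The efficiency $\eta\in(0,1)$ is known, and $\gamma=(1-\eta)/(4\eta)$.

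*Class of Wigner functions.* For $\beta,r,L>0$ let

$$\mathcal A(\beta,r,L)=\Big\{W_\rho:\ \int|\widetilde W_\rho(w)|^2e^{2\beta\|w\|^r}dw\le(2\pi)^2L\Big\}.$$

Fix $z\in\mathbb R^2$ and put

$$R_n=\inf_{\widehat W}\ \sup_{W_\rho\in\mathcal A(\beta,r,L)}\mathbb E|\widehat W-W_\rho(z)|^2 .$$

Let $R_n^{\rm lin}$ be the same quantity for *linear* estimators, that is, those of the form $n^{-1}\sum_\ell\Psi_n(Y_\ell,\Phi_\ell)$. These include all kernel estimators with nonrandom bandwidth.

Throughout, $T=T_n$ is the inverse of the bandwidth of [4], defined by

$$2\beta T^r+2\gamma T^2=\log n,$$

and we write

$$H=\beta+\gamma,\qquad \kappa=\beta/H,\qquad M=4\pi L .$$

For functions on $\mathbb R$, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $\mathbb L_2$. We set

$$\hat f(u)=\int e^{ius}f(s)\,ds,\qquad \|f\|_H=\|e^{Hs}f\|,\qquad \Theta(f)=\int e^{\gamma s}f(s)\,ds .$$

Let $\mathcal H$ be the space of real $f$ with $\|f\|+\|f\|_H<\infty$. The functional $\Theta$ is continuous on $\mathcal H$. Let $\mathcal E=\{g\in\mathcal H:\|g\|_H^2\le M\}$.

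*Estimation method.* Put $[z,\phi]=z_1\cos\phi+z_2\sin\phi$ and $Z_\ell=Y_\ell/\sqrt\eta-[z,\Phi_\ell]$. Then

$$\psi(t):=\mathbb E\cos(tZ_1)=e^{-\gamma t^2}\,\frac1{2\pi}\int_0^{2\pi}e^{-it[z,\phi]}\,\widetilde W_\rho(t\cos\phi,t\sin\phi)\,d\phi .$$

We reparametrize frequencies by $t(s)=\sqrt{T^2+s}$ and define

$$f_\rho(s)=\sqrt n\,\psi(t(s))\,I(s>-T^2).$$

Fourier inversion in polar coordinates, and Jensen's inequality for the angular average, give

$$W_\rho(z)=\frac{e^{-\beta T^r}}{4\pi}\,\Theta(f_\rho),\qquad \int f_\rho(s)^2\,e^{2\gamma s+2\beta(t(s)^r-T^r)}ds\le M. \tag{2}$$

For $r=2$ this says that $f_\rho\in\mathcal E$, and then $e^{-2\beta T^2}=n^{-\kappa}$.

For real $k\in\mathbb L_1(\mathbb R)$ let

$$\Psi_k(x)=\int_{-T^2}^\infty k(s)\cos(x\,t(s))\,ds,\qquad S_k=\frac1{\sqrt n}\sum_{\ell=1}^n\Psi_k(Z_\ell).$$

Then $|\Psi_k|\le\|k\|_1$ and $\mathbb ES_k=\langle k,f_\rho\rangle$. The estimator of [4] corresponds to estimating $\Theta(f_\rho)$ by $S_k$ with $k(s)=e^{\gamma s}I(s<0)$. For $r=2$, our efficient estimator (10) is a nonlinear function of finitely many such statistics, with kernels selected from a pilot sample.

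*A white noise problem.* Let $R^*$ be the minimax quadratic risk for estimating $\Theta(g)$ in the model

$$dX(s)=g(s)\,ds+dB(s),\qquad s\in\mathbb R,\quad g\in\mathcal E, \tag{3}$$

where $B$ is a two-sided Brownian motion. Define

$$\Lambda=\frac{\pi M^{1-\kappa}}{2H\sin\pi\kappa},\qquad \nu(\kappa)=\frac{R^*}{\Lambda}.$$

**Proposition 1.** *The minimax risk of linear estimators in (3) is $\Lambda$. The ratio $\nu(\kappa)$ depends only on $\kappa$, satisfies $0.8\le\nu(\kappa)<1$, and tends to $1$ as $\kappa\to0$ or $\kappa\to1$.*

### 3.1. Pointwise estimation

Put

$$C(\beta,\gamma,L)=\frac{L^{1-\kappa}}{8(\beta+\gamma)(16\beta)^\kappa(\sin\pi\kappa)^{1+\kappa}}\;\exp\Big(2\int_0^\kappa\log(2\sin\pi x)\,dx\Big).$$

**Theorem 1.** *Let $r=2$. For all $\beta,L>0$, $0<\eta<1$ and $z\in\mathbb R^2$,*

$$\lim_{n\to\infty}n^{\kappa}R_n=\nu(\kappa)\,C(\beta,\gamma,L),\qquad \lim_{n\to\infty}n^{\kappa}R_n^{\rm lin}=C(\beta,\gamma,L).$$

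*In particular, the minimax rate is $n^{-\beta/(\beta+\gamma)}$, and no linear estimator is asymptotically efficient.*

**Theorem 2.** *Let $r>2$. For all $\beta,L>0$, $0<\eta<1$ and $z\in\mathbb R^2$,*

$$R_n\sim R_n^{\rm lin}\sim\frac{e^{-2\beta T^r}}{128\pi^2\gamma^2}=\frac{e^{2\gamma T^2}}{128\pi^2\gamma^2\,n}.$$

The upper bounds in both theorems hold uniformly in $z$.

**Corollary.** *Let $\beta_n=\beta rT^{r-2}/2$ and $\kappa_n=\beta_n/(\beta_n+\gamma)$. For every $r>0$,*

$$R_n\sim\nu(\kappa_n)\,C(\beta_n,\gamma,L)\,e^{-2\beta T^r}.$$

*Proof.* For $r=2$ this is Theorem 1.

For $r>2$ we have $\beta_n\to\infty$ and $\beta_n\sin\pi\kappa_n\to\pi\gamma$. Since $\int_0^1\log(2\sin\pi x)dx=0$, it follows that $C(\beta_n,\gamma,L)\to(128\pi^2\gamma^2)^{-1}$, as in Theorem 2.

For $r<2$ we have $\beta_n\to0$ and $C(\beta_n,\gamma,L)\sim L/(8\pi\beta_n)$. This agrees with Theorem 1 of [4], which states that $R_n\sim LT^{2-r}(4\pi\beta r)^{-1}e^{-2\beta T^r}$.

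In the last two cases $\nu(\kappa_n)\to1$ by Proposition 1. □

**Remarks on the constants.** The substitution $x=e^{2\gamma s}$ turns (3) into the estimation of a multiple of $\int_0^\infty F$ in white noise, under the constraint $\int_0^\infty x^{2m}F^2\le M$ with $m=1/(2-2\kappa)$. This is the Fourier form of pointwise estimation over a Sobolev class of order $m$. Thus $\nu(\kappa)$ is the ratio of the nonlinear to the linear minimax risk in that classical problem.

We have no closed form for $\nu(\kappa)$. By Theorem 1, a closed form for the tomographic constant would be equivalent to one for the classical constant. Formula (6) below approximates $R^*$ by finite-dimensional problems, with an explicit error.

Our estimators use the parameters of the class; adaptation is not addressed here.

**Remark on the phases.** It is asked in [4] whether a special choice of phases can improve the results. Under the states of Section 6, the conditional law of $Z_\ell$ does not depend on the phase. The lower bounds on $R_n$ in Theorems 1 and 2 therefore hold for every design, including sequential ones.

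## 4. The white noise problem and the filter

### 4.1. Proof of Proposition 1

Translating $s$ by $c$ multiplies $\|g\|_H^2$ by $e^{2Hc}$ and $\Theta(g)$ by $e^{\gamma c}$. The dilation $g(s)=\sqrt H\,g_1(Hs)$ reduces the problem to $H=1$ and multiplies $\Theta$ by $H^{-1/2}$. Both operations preserve white noise. Hence $R^*$ is $M^{1-\kappa}/H$ times a function of $\kappa$.

Let $g_0(s)=e^{\gamma s}/(1+e^{2Hs}/M)$ and $b_0^2=(1-\kappa)\Lambda$. The substitution $y=e^{2Hs}/M$ leads to beta integrals, which give

$$\|g_0\|^2=\kappa\Lambda,\qquad\|g_0\|_H^2=Mb_0^2 .$$

Also $\Theta(g)=\langle g_0,g\rangle+M^{-1}\langle g_0,g\rangle_H$. The function $g_*=g_0/b_0$ therefore satisfies

$$\|g_*\|_H^2=M,\qquad \tau^2:=\|g_*\|^2=\frac\kappa{1-\kappa},\qquad\Theta(g_*)^2=(1+\tau^2)\Lambda. \tag{4}$$

The estimator $\int g_0\,dX$ has variance $\kappa\Lambda$ and bias

$$b(g)=\langle g_0,g\rangle-\Theta(g)=-b_0\langle g_*,g\rangle_H/M,\qquad |b(g)|\le b_0\ \text{ on }\mathcal E. \tag{5}$$

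Its maximal risk is thus $\Lambda$.

On the segment $[-g_*,g_*]$, the problem is that of estimating a normal mean in $[-\tau,\tau]$ with unit variance, with the loss multiplied by $\Lambda/\kappa$. The linear minimax risk for that mean is $\tau^2/(1+\tau^2)=\kappa$, which proves the first assertion. The nonlinear minimax risk is at least $0.8$ times the linear one, and their ratio tends to $1$ as $\tau\to0$ or $\tau\to\infty$ [8, 11]. This gives the lower bound and the limits of $\nu$.

It remains to prove that $\nu(\kappa)<1$. Choose a continuous, compactly supported $\chi$ with $\langle\chi,g_*\rangle=\pi/2$. By Gaussian integration by parts, the risk of $\int g_0\,dX+\varepsilon\sin(\int\chi\,dX)$ is at most

$$\kappa\Lambda+b(g)^2+2\varepsilon e^{-\|\chi\|^2/2}G(g)+\varepsilon^2,$$

where

$$G(g)=b(g)\sin\langle\chi,g\rangle+\langle g_0,\chi\rangle\cos\langle\chi,g\rangle .$$

The function $G$ is bounded on $\mathcal E$ and continuous for $\|\cdot\|_H$, and $G(\pm g_*)=-b_0$. By (5),

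$$\min_\pm\|g\mp g_*\|_H^2\le2M(1-|b(g)|/b_0).$$

So there is $a>0$ such that $G(g)\le-b_0/2$ whenever $b(g)^2\ge b_0^2-a$. Considering this case and its complement separately, we see that the maximal risk is less than $\Lambda$ for small $\varepsilon>0$. □

### 4.2. Finite-dimensional approximation

Divide $[-S,S)$ into $d$ intervals of length $h=2S/d$, and let $e_1,\dots,e_d$ be their $\mathbb L_2$-normalized indicators. Put

$$g_\theta=\sum_j\theta_je_j,\qquad \mathcal E_d=\{\theta\in\mathbb R^d:g_\theta\in\mathcal E\}.$$

Let $R_d^*$ be the minimax risk for estimating $\Theta(g_\theta)$ from an $N(\theta,I_d)$ observation, $\theta\in\mathcal E_d$.

We use the minimax theorem for a normal mean in a compact set [13]. It states that the minimax risk is the supremum of the Bayes risks of finitely supported priors, that a least favourable prior exists, and that its Bayes rule is minimax. Call this rule $\delta$. It is bounded, and it is Lipschitz because its gradient is a posterior covariance.

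Define

$$\chi_0(s)=e^{\gamma s}I(s<-S),\qquad\chi_j=e^{-Hh}e_j\ \ (1\le j\le d),\qquad\theta(g)=(\langle\chi_j,g\rangle)_{j=1}^d .$$

The Cauchy–Schwarz inequality on each interval shows that $\theta(g)\in\mathcal E_d$ for $g\in\mathcal E$. Moreover,

$$\Theta(g)=\langle\chi_0,g\rangle+\Theta(g_{\theta(g)})+\langle\Delta,g\rangle,\qquad \Delta(s)=e^{\gamma s}I(s\ge-S)-\sum_{j=1}^d\Theta(e_j)\chi_j(s).$$

Set $\varepsilon_{S,d}=\|\chi_0\|+\sqrt M\|e^{-Hs}\Delta\|$. This tends to $0$ if we let first $d\to\infty$ and then $S\to\infty$. We claim that

$$\sqrt{R_d^*}\le\sqrt{R^*}\le\sqrt{R^*_d}+\varepsilon_{S,d}. \tag{6}$$

The first inequality follows by restricting to the functions $g_\theta$ and using sufficiency. For the second, add independent Gaussian noise to $(\int\chi_j\,dX)_{j=1}^d$ so that its covariance becomes $I_d$. Apply $\delta$, add $\int\chi_0\,dX$, and use Minkowski's inequality.

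### 4.3. The filter

Consider the strip $0<\operatorname{Re}\zeta<H$. The harmonic measure from the point $\gamma$, restricted to the edge $\{iu\}$, has density $\kappa m_*(u)$, where

$$m_*(u)=\frac{\sin\pi\kappa}{2\beta\,(\cosh(\pi u/H)+\cos\pi\kappa)}$$

is a probability density. For an even positive function $q$, put

$$D(q)=\exp\Big(\kappa\int m_*\log(\pi q)\Big).$$

Let $\mathcal Q$ be the set of smooth, even, positive functions that are constant outside a compact set.

**Lemma 1.** *Let $q\in\mathcal Q$ or $q=m_*$. There is a linear map $A_q:\mathcal H\to\mathcal H$ such that $\widehat{A_qg}(u)=O(iu)\hat g(u)$ with $|O(iu)|^2=\pi q(u)$, and*

$$\|A_qg\|_H=\|g\|_H,\qquad\Theta(A_qg)=D(q)^{1/2}\,\Theta(g).$$

*If $q\in\mathcal Q$, then $A_q$ is bijective. In that case, for real $\chi$ with $(1+|s|)\chi\in\mathbb L_2$, there is a real $k=k[q,\chi]\in\mathbb L_1\cap\mathbb L_2$ such that*

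$$\hat k(u)=\hat\chi(u)/\overline{O(iu)},\qquad\langle k,f\rangle=\langle\chi,A_q^{-1}f\rangle\quad(f\in\mathcal H).$$

*Proof.* Take the Poisson integral in the strip with boundary values $\frac12\log(\pi q(u))$ at $iu$ and $0$ at $H+iu$. It is bounded above and symmetric about the real axis. Hence it equals $\log|O|$ for a bounded holomorphic function $O$ that is positive on $(0,H)$. We have $O(\bar\zeta)=\overline{O(\zeta)}$ and $O(\gamma)^2=D(q)$.

By the Paley–Wiener theorem [16], the transform $g\mapsto\int e^{\zeta s}g(s)ds$ identifies $\mathcal H$ with the functions in the Hardy space $H^2$ of the strip that are real on $(0,H)$. The squared $\mathbb L_2$ norms on the two edges are $2\pi\|g\|^2$ and $2\pi\|g\|_H^2$, and the value at $\gamma$ is $\Theta(g)$. Multiplication by $O$ defines $A_q$ and gives the stated identities.

For $q\in\mathcal Q$, write $\frac12\log(\pi q(u))=c+\int a(s)\cos(us)\,ds$, where $a$ is a real even Schwartz function. Then

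$$\log O(\zeta)=c\Big(1-\frac\zeta H\Big)+\int a(s)\,\frac{\sinh((H-\zeta)s)}{\sinh(Hs)}\,ds,$$

because the right side is real on $(0,H)$ and its real part is bounded and has the required boundary values. Its derivative is bounded on the closed strip, since $|s|\coth(H|s|)\le|s|+1/H$.

Thus $1/O$ and its derivative are bounded. It follows that $A_q$ is bijective and that $\hat k,\hat k'\in\mathbb L_2$, so $k\in\mathbb L_1$. The last identity is Parseval's formula. □

**Lemma 2.** *We have $D(m_*)\Lambda=16\pi^2C(\beta,\gamma,L)$ and $|\hat g_0|^2=2\pi\kappa\Lambda\,m_*$.*

*Proof.* Substitute $\tan(\varphi/2)=\tan(\pi\kappa/2)\tanh(\pi u/2H)$, so that $|\varphi|<\pi\kappa$. Then $\kappa m_*\,du=d\varphi/2\pi$ and

$$\pi m_*=\frac{\pi(\cos\varphi-\cos\pi\kappa)}{2\beta\sin\pi\kappa}=\frac{\pi}{4\beta\sin\pi\kappa}\cdot2\sin\frac{\pi\kappa+\varphi}2\cdot2\sin\frac{\pi\kappa-\varphi}2 .$$

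Therefore

$$D(m_*)=\Big(\frac\pi{4\beta\sin\pi\kappa}\Big)^\kappa\exp\Big(2\int_0^\kappa\log(2\sin\pi x)\,dx\Big),$$

which gives the first identity.

A beta integral gives

$$\hat g_0(u)=\frac{\pi M^{(\gamma+iu)/2H}}{2H\sin(\pi(\gamma+iu)/2H)} .$$

Hence $|\hat g_0|^2$ is proportional to $m_*$. Plancherel's formula determines the constant. □

## 5. Proofs of upper bounds

By (2), it suffices to estimate $\Theta(f_\rho)$ and to multiply the risk by $e^{-2\beta T^r}/16\pi^2$. In this section, all terms $o(1)$ are uniform in $\rho$ and $z$. Let $\mu$ denote the law of $Z_1/2T$.

**Lemma 3.** *For fixed real $k,l\in\mathbb L_1(\mathbb R)$,*

$$\operatorname{Cov}(\Psi_k(Z_1),\Psi_l(Z_1))=\frac12\int\operatorname{Re}\big(\hat k\,\overline{\hat l}\,\big)\,d\mu+o(1).$$

*Proof.* The substitution $s=\sigma+\sigma^2/4T^2$ gives $t(s)=T+\sigma/2T$ and

$$\Psi_k(x)=\int k_T(\sigma)\cos\Big(x\Big(T+\frac\sigma{2T}\Big)\Big)d\sigma,$$

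where

$$k_T(\sigma)=k\Big(\sigma+\frac{\sigma^2}{4T^2}\Big)\Big(1+\frac\sigma{2T^2}\Big)I(\sigma>-2T^2).$$

The maps $k\mapsto k_T$ are contractions of $\mathbb L_1$, and $k_T\to k$ for continuous compactly supported $k$. Hence $k_T\to k$ in $\mathbb L_1$ for every $k$. We may thus replace $k_T$ by $k$, with an error that tends to zero uniformly in $x$. This gives

$$\mathbb E\Psi_k\Psi_l=\frac12\iint k(s)l(s')\Big[\psi\Big(\frac{s-s'}{2T}\Big)+\psi\Big(2T+\frac{s+s'}{2T}\Big)\Big]ds\,ds'+o(1).$$

The first term is the asserted integral. The second term and the means $\mathbb E\Psi_k$, $\mathbb E\Psi_l$ tend to zero by dominated convergence, since $|\psi(t)|\le e^{-\gamma t^2}$. □

**Upper bound in Theorem 2.** For $A>\gamma$ take

$$k(s)=e^{\gamma s}I(s<0)-\frac{A-\gamma}{2\gamma}e^{-As}I(s>0),\qquad \hat k(u)=\frac{A+\gamma}{2\gamma}\,\frac{\gamma-iu}{(\gamma+iu)(A-iu)} .$$

By Lemma 3, $\operatorname{Var}S_k\le(1+\gamma/A)^2/(8\gamma^2)+o(1)$.

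By convexity, $\beta(t(s)^r-T^r)\ge\beta_ns$, where $\beta_n=\beta rT^{r-2}/2\to\infty$. So (2) and the Cauchy–Schwarz inequality give

$$|\mathbb ES_k-\Theta(f_\rho)|\le\frac{A+\gamma}{2\gamma}\int_0^\infty e^{\gamma s}|f_\rho(s)|\,ds\le\frac{A+\gamma}{2\gamma}\Big(\frac M{2\beta_n}\Big)^{1/2}\to0 .$$

Letting $A\to\infty$ proves the bound. □

**Linear upper bound in Theorem 1.** Choose $q\in\mathcal Q$ with $m_*\le q\le m_*+\varepsilon$. Let $k=k[q,g_0]$, and estimate $\Theta(f_\rho)$ by $D(q)^{1/2}S_k$.

By Lemma 1, $g=A_q^{-1}f_\rho$ belongs to $\mathcal E$, and the bias equals $D(q)^{1/2}b(g)$. By Lemma 2,

$$\tfrac12|\hat k|^2=\frac{|\hat g_0|^2}{2\pi q}\le\kappa\Lambda .$$

Lemma 3 and (5) now bound the risk by $D(q)\Lambda+o(1)$. As $\varepsilon\to0$ we have $D(q)\to D(m_*)$, and Lemma 2 completes the proof. □

The nonlinear estimator needs a filter suited to the unknown $\mu$. Fix $S$ and $d$ as in Section 4.2. For $q\in\mathcal Q$, define

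$$\Sigma(q,\mu)=\Big[\frac1{2\pi}\int\frac{\operatorname{Re}(\hat\chi_i\overline{\hat\chi_j})}{q}\,d\mu\Big]_{i,j=1}^d,\qquad v(q,\mu)=\frac1{2\pi}\int\frac{|\hat\chi_0|^2}q\,d\mu .$$

**Lemma 4.** *For each $\varepsilon>0$ there is a finite set $\mathcal Q_0\subset\mathcal Q$ such that*

$$D(q)\le(1+\varepsilon)D(m_*)\qquad\text{for all }q\in\mathcal Q_0, \tag{7}$$

*and such that for every probability measure $\mu$ on $\mathbb R$, some $q\in\mathcal Q_0$ satisfies*

$$\Sigma(q,\mu)\le I_d,\qquad v(q,\mu)\le\|\chi_0\|^2+\varepsilon. \tag{8}$$

*Proof.* For a large integer $U$, let

$$J_i=\{u:(i-1)U^{-2}\le|u|<iU^{-2}\},\qquad 1\le i\le U^3 .$$

On $J_i$, let $q_0$ be the smallest multiple of $U^{-3/2}$ that exceeds $\mu(J_i)/|J_i|$. For $|u|\ge U$, let $q_0=U^{-3/2}$. As $\mu$ varies, only finitely many functions $q_0$ occur, and each satisfies $\int_{-U}^Uq_0\le1+2U^{-1/2}$.

Using $\log x\le x-1$, we obtain

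$$\int m_*\log\frac{q_0}{m_*}\le1+2U^{-1/2}-\int_{-U}^Um_*+\int_{|u|\ge U}m_*\log\frac1{m_*}.$$

The right side tends to $0$ as $U\to\infty$. So (7) holds for $q_0$, with $\varepsilon/2$ in place of $\varepsilon$, when $U$ is large.

Now let $F$ be either $|\hat\chi_0|^2$ or $|\sum_{j=1}^dc_j\hat\chi_j|^2$ with $c$ a real unit vector. These functions are even, uniformly Lipschitz, and uniformly $O((1+u^2)^{-1})$. Hence, uniformly in $\mu$ and $c$,

$$\int\frac F{q_0}\,d\mu\le\sum_i|J_i|\sup_{J_i}F+O(U^{-2}U^{3/2})\le\int F(u)\,du+O(U^{-1/2}). \tag{9}$$

By Plancherel's formula, $(2\pi)^{-1}\int F$ equals $\|\chi_0\|^2$ in the first case and $e^{-2Hh}<1$ in the second. So (9) gives (8) for large $U$.

Finally, replace each $q_0$ by a majorant in $\mathcal Q$ that differs from it only near its jumps. This preserves (8) and can be done so that (7) holds. □

**Nonlinear upper bound in Theorem 1.** Let $n_0=\lceil\sqrt n\,\rceil$, and let $\hat\mu$ be the empirical law of $Z_\ell/2T$, $\ell\le n_0$. Let $\hat q$ be the first element of $\mathcal Q_0$ that satisfies (8) for $\hat\mu$. Put

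$$k_j=k[\hat q,\chi_j],\qquad V_j=\frac{\sqrt n}{n-n_0}\sum_{\ell>n_0}\Psi_{k_j}(Z_\ell),\qquad 0\le j\le d .$$

With an independent $\xi\sim N(0,I_d)$, define

$$\widehat\Theta=D(\hat q)^{1/2}\Big\{V_0+\delta\Big((V_j)_{j=1}^d+(I_d-\Sigma(\hat q,\hat\mu))^{1/2}\xi\Big)\Big\},\qquad\widehat W=\frac{n^{-\kappa/2}}{4\pi}\widehat\Theta. \tag{10}$$

Averaging over $\xi$ removes the randomization without increasing the risk.

Condition on the pilot sample, and set $g=A_{\hat q}^{-1}f_\rho\in\mathcal E$. By Lemma 1, $V_j$ has conditional mean $\langle\chi_j,g\rangle$, and $\Theta(f_\rho)=D(\hat q)^{1/2}\Theta(g)$. Write the argument of $\delta$ as $\theta(g)+N_n$, with $N_n$ centred. Then

$$\frac{\widehat\Theta-\Theta(f_\rho)}{D(\hat q)^{1/2}}=\big(V_0-\langle\chi_0,g\rangle\big)+\big(\delta(\theta(g)+N_n)-\Theta(g_{\theta(g)})\big)-\langle\Delta,g\rangle. \tag{11}$$

The set $\mathcal Q_0$ is finite, and the integrands defining $\Sigma$ and $v$ are bounded. Consequently

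$$\mathbb E\max_{q\in\mathcal Q_0}\big(\|\Sigma(q,\hat\mu)-\Sigma(q,\mu)\|+|v(q,\hat\mu)-v(q,\mu)|\big)=O(n_0^{-1/2}). \tag{12}$$

By Lemmas 1 and 3, the conditional variance of $V_0$ is $v(\hat q,\mu)+o(1)$. By (8) and (12), the first term of (11) therefore has second moment at most $\|\chi_0\|^2+\varepsilon+o(1)$.

In the same way, the conditional covariance of $N_n$ is

$$\Sigma(\hat q,\mu)+I_d-\Sigma(\hat q,\hat\mu)+o(1),$$

which tends to $I_d$ in probability. The vector $N_n$ is a normalized sum of uniformly bounded i.i.d. vectors plus an independent Gaussian vector. Lindeberg's theorem, applied along arbitrary sequences of states and points $z$, shows that its conditional law approaches $N(0,I_d)$ in the bounded Lipschitz metric, uniformly in probability.

The functions $x\mapsto(\delta(\theta+x)-\Theta(g_\theta))^2$, $\theta\in\mathcal E_d$, are uniformly bounded and uniformly Lipschitz. Hence the second term of (11) has second moment at most $R_d^*+o(1)$. The third term is at most $\sqrt M\|e^{-Hs}\Delta\|$ in absolute value.

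Minkowski's inequality, (6) and (7) now give

$$\limsup_{n\to\infty}\ \sup_{\rho,z}\ \mathbb E\big(\widehat\Theta-\Theta(f_\rho)\big)^2\le(1+\varepsilon)D(m_*)\big(\sqrt{R^*}+\varepsilon_{S,d}+\sqrt\varepsilon\big)^2 .$$

Let $\varepsilon\to0$ and $\varepsilon_{S,d}\to0$. Since $D(m_*)R^*=16\pi^2\nu(\kappa)C(\beta,\gamma,L)$, the bound follows. □

## 6. Proof of lower bounds

Translation by $z$ preserves the class $\mathcal A(\beta,r,L)$ and shifts $Y_\ell/\sqrt\eta$ by the known amount $[z,\Phi_\ell]$. We may therefore take $z=0$. All states below are diagonal. Under them $Z_\ell$ is independent of $\Phi_\ell$, and the $Z_\ell$ are sufficient. The letter $c$ denotes positive constants independent of $n$ and $k$.

### 6.1. Construction of the density matrix $\rho_0$

Call a bounded continuous density $m$ on $\mathbb R$ *admissible* if it is the marginal density of a rotation invariant random vector $U\in\mathbb R^2$ whose law dominates $c(1+\|x\|^2)^{-3/2}dx$. In that case $m(u)\ge c(1+u^2)^{-1}$.

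The Cauchy density $m_0(u)=\gamma/(\pi(\gamma^2+u^2))$ is admissible, since it is the marginal of $(\gamma/2\pi)(\gamma^2+\|x\|^2)^{-3/2}$.

The density $m_*$ is a scale mixture of centred normal densities. Indeed, it is the law of the vertical coordinate of a planar Brownian motion started at $\gamma$, at its exit from the strip, given exit through the left edge. The exit time and the exit edge depend only on the horizontal coordinate. Thus $m_*$ is the marginal of a mixture of isotropic Gaussian laws, and $(1-\varepsilon)m_*+\varepsilon m_0$ is admissible for $0<\varepsilon<1$.

Fix an admissible $m$. Let $U'$ be a rotation invariant vector, independent of $U$, whose characteristic function has compact support. For example, this function can be the normalized autocorrelation of the indicator of a disc. Let $\rho_0$ be the mixture of coherent states centred at $2TU+U'$, and write $W_0$ for its Wigner function.

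**Lemma 5.** *The function $\widetilde W_0$ is supported in a fixed ball, and $\int|\widetilde W_0|^2e^{2\beta\|w\|^r}dw\to0$. Moreover,*

$$(\rho_0)_{kk}\ge cT^{-2}(k+1)^{-3/2}.$$

*Under $\rho_0$, the density $m_T$ of $Z_1/2T$ converges pointwise to $m$ and satisfies $m_T(u)\ge c(1+u^2)^{-1}$.*

*Proof.* We have

$$\widetilde W_0(w)=\hat m(2T\|w\|)\,e^{-\|w\|^2/4}\,\mathbb Ee^{i\langle w,U'\rangle}.$$

The first assertion follows from the Riemann–Lebesgue lemma and dominated convergence.

Restricting $U'$ to a ball of positive probability shows that, for $T\ge1$, the law of $2TU+U'$ dominates $cT^{-2}(1+\|x\|^2)^{-3/2}dx$. By the Poisson formula and Jensen's inequality,

$$(\rho_0)_{kk}\ge cT^{-2}\int_0^\infty\frac{e^{-y}y^k}{k!}(1+2y)^{-3/2}dy\ge cT^{-2}(2k+3)^{-3/2}.$$

Finally, $m_T(u)=\mathbb E\,m(u-G/2T)$, where $G$ is the sum of $U_1'$ and an independent $N(0,\frac12+2\gamma)$ variable. Both assertions about $m_T$ follow. □

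### 6.2. Construction of the perturbations

**Lemma 6.** *Let $f\in C_c^\infty(\mathbb R)$ be real. For large $n$ there is a diagonal state $\rho[f]$ with*

$$\widetilde W_{\rho[f]}(w)=\widetilde W_0(w)+e^{-\beta T^r}e^{\gamma s}f(s),\qquad s=\|w\|^2-T^2 .$$

*Its Wigner function has the value $W_0(0)+e^{-\beta T^r}\Theta(f)/4\pi$ at the origin. It belongs to $\mathcal A(\beta,r,L)$ for large $n$ if*

$$\limsup_{n\to\infty}\int f(s)^2e^{2\gamma s+2\beta(t(s)^r-T^r)}ds<M. \tag{13}$$

*Proof.* Write the perturbation as $V(y)$, where $y=\|w\|^2/2$. It is supported in an interval of bounded length near $T^2/2$, and each of its derivatives is $O(e^{-\beta T^r})$.

Put $\tau_k=\int_0^\infty V\ell_k$. By (1) and integration by parts,

$$|\tau_k|\le(k+\tfrac12)^{-2}\|\mathcal D^2V\|_1=O(T^4e^{-\beta T^r})(k+1)^{-2}.$$

The series $\sum_k\tau_k\ell_k$ thus converges uniformly to $V$, and $\sum_k\tau_k=V(0)=0$.

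By Lemma 5, $\sup_k|\tau_k|/(\rho_0)_{kk}=O(T^6e^{-\beta T^r})\to0$. So $\rho[f]=\rho_0+\operatorname{diag}(\tau_k)$ is positive and has trace one for large $n$.

The remaining assertions follow by passing to the variable $s$, for which $dw=\pi\,ds$. For membership in the class, use Lemma 5 and note that the two terms of $\widetilde W_{\rho[f]}$ have disjoint supports for large $n$. □

Define the quadratic form

$$\mathcal I_m(f)=\frac1{2\pi^2}\int\frac{|\hat f(u)|^2}{m(u)}\,du .$$

**Lemma 7.** *Let $f\in C_c^\infty(\mathbb R)$ be real. The likelihood ratio of $\rho[f]$ to $\rho_0$ for one observation is $1+n^{-1/2}h_f(Z_1)$. Here $h_f$ is linear in $f$ and bounded uniformly in $n$, with $\mathbb E_0h_f=0$ and $\mathbb E_0h_f^2\to\mathcal I_m(f)$.*

*Proof.* The perturbation adds $n^{-1/2}f(t^2-T^2)$ to the characteristic function of $Z_1$. It therefore adds $n^{-1/2}$ times

$$\frac1\pi\int_0^\infty f(t^2-T^2)\cos(tx)\,dt=\frac1{2\pi T}\operatorname{Re}\big[e^{iTx}\hat f_T(x/2T)\big]$$

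to its density, where $f_T(\sigma)=f(\sigma+\sigma^2/4T^2)I(\sigma>-2T^2)$. Hence

$$h_f(2Tu)=\frac{\operatorname{Re}[e^{2iT^2u}\hat f_T(u)]}{\pi\,m_T(u)} .$$

The functions $f_T$ are supported in a fixed compact set and converge to $f$ in $C^2$. So $\hat f_T\to\hat f$ pointwise, and $|\hat f_T(u)|=O((1+u^2)^{-1})$ uniformly in $n$. By Lemma 5, $h_f$ is uniformly bounded. It has mean zero because both laws are probability measures. Finally,

$$\mathbb E_0h_f^2=\frac1{2\pi^2}\int\frac{|\hat f_T|^2+\operatorname{Re}(e^{4iT^2u}\hat f_T^{\,2})}{m_T}\,du\to\mathcal I_m(f),$$

by dominated convergence and the Riemann–Lebesgue lemma. □

**Lemma 8.** *Let $m$ be admissible.*

*(a) Let $f_\theta=\sum_{j=1}^d\theta_jf_j$, with real $f_j\in C_c^\infty(\mathbb R)$ and $\mathcal I_m(f_\theta)\le|\theta|^2$ for all $\theta$. Suppose that $f_\theta$ satisfies (13) for every $\theta$ in a compact set $K$. Then $\liminf16\pi^2e^{2\beta T^r}R_n$ is at least the minimax risk for estimating $\Theta(f_\theta)$ from an $N(\theta,I_d)$ observation, $\theta\in K$.*

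*(b) If a real nonzero $f\in C_c^\infty(\mathbb R)$ satisfies (13), then*

$$\liminf_{n\to\infty}16\pi^2e^{2\beta T^r}R_n^{\rm lin}\ge\frac{\Theta(f)^2}{1+\mathcal I_m(f)} .$$

*Proof.* By Lemma 6, after a known affine transformation, the quantity to be estimated under $\rho[f]$ is $\Theta(f)$.

(a) Let $\Gamma\le I_d$ be the matrix of the form $\theta\mapsto\mathcal I_m(f_\theta)$. By Lemma 7, polarization and a Taylor expansion, the log likelihood ratio of the sample is

$$\theta^\top\Xi_n-\tfrac12\theta^\top\Gamma\theta+o_P(1)$$

under $\rho_0$, where $\Xi_n$ converges in law to $N(0,\Gamma)$.

Fix a finitely supported prior on $K$. Its Bayes risk is the $\rho_0$-expectation of a nonnegative continuous function of finitely many likelihood ratios. By Fatou's lemma for weak convergence, the lower limit of this risk is at least the Bayes risk in the experiment $N(\Gamma\theta,\Gamma)$.

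That experiment can be generated from $X\sim N(\theta,I_d)$ by forming $\Gamma X+(\Gamma-\Gamma^2)^{1/2}\xi$, with $\xi$ an independent standard Gaussian vector. Its Bayes risk is therefore at least that of $N(\theta,I_d)$. Taking the supremum over priors proves (a).

(b) Consider $n^{-1}\sum_\ell\Psi(Y_\ell,\Phi_\ell)$, with finite risk under the two states $\rho[\pm f]$. Its means are $\mathbb E_0\Psi\pm x$, where $x=n^{-1/2}\mathbb E_0\Psi h_f$. By the Cauchy–Schwarz inequality, $\operatorname{Var}_0\Psi\ge nx^2/\mathbb E_0h_f^2$.

The average of the two variances of $\Psi$ is $\operatorname{Var}_0\Psi-x^2$. The average risk is therefore at least

$$(x-\Theta(f))^2+x^2\big(1/\mathbb E_0h_f^2-1/n\big).$$

Minimize over $x$ and let $n\to\infty$. □

### 6.3. Proofs of the lower bounds in Theorems 1 and 2

Let $\mathcal H_1=\{f\in\mathcal H:f'\in\mathbb L_2\}$, with norm $\|f\|+\|f'\|+\|f\|_H$. By truncation and mollification, $C_c^\infty$ is dense in $\mathcal H_1$. The functionals $\Theta$ and $\|\cdot\|_H$ are continuous on $\mathcal H_1$. So is $\mathcal I_m$ for admissible $m$, because $1/m=O(1+u^2)$.

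**Lower bounds in Theorem 1.** Take $m=(1-\varepsilon)m_*+\varepsilon m_0$. For $g\in\mathcal H$, put $f^g=(1-\varepsilon)A_{m_*}g$. Since $m_*$ decays exponentially, $f^g\in\mathcal H_1$. Lemma 1 and the inequality $m\ge(1-\varepsilon)m_*$ give

$$\mathcal I_m(f^g)\le(1-\varepsilon)\|g\|^2,\qquad\|f^g\|_H=(1-\varepsilon)\|g\|_H,\qquad\Theta(f^g)=(1-\varepsilon)D(m_*)^{1/2}\Theta(g). \tag{14}$$

For $r=2$, condition (13) reads $\|f\|_H^2<M$.

Approximate $f^{e_1},\dots,f^{e_d}$ in $\mathcal H_1$ by functions $f_1,\dots,f_d\in C_c^\infty$. By (14), the hypotheses of Lemma 8(a) hold with $K=\mathcal E_d$ once the approximation is close enough. A uniform change of the target by at most $a$ changes the square root of the minimax risk by at most $a$. Refining the approximation, we conclude that

$$\liminf_{n\to\infty}16\pi^2n^\kappa R_n\ge(1-\varepsilon)^2D(m_*)R_d^* .$$

Let $\varepsilon\to0$, and use (6) and Lemma 2. This gives $\liminf n^\kappa R_n\ge\nu(\kappa)C(\beta,\gamma,L)$.

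For linear estimators, apply Lemma 8(b) to smooth approximations of $f^{g_*}$. By (4) and (14),

$$\liminf_{n\to\infty}16\pi^2n^\kappa R_n^{\rm lin}\ge(1-\varepsilon)^2D(m_*)\frac{\Theta(g_*)^2}{1+\tau^2}=(1-\varepsilon)^2D(m_*)\Lambda .$$

Letting $\varepsilon\to0$ completes the proof of Theorem 1. □

**Lower bound in Theorem 2.** Take $m=m_0$, for which

$$\mathcal I_m(f)=\frac1\gamma\int(\gamma^2f^2+f'^2).$$

Let $f\in C_c^\infty(-\infty,0)$ satisfy $\mathcal I_m(f)=1$. Since $r>2$, we have $t(s)^r-T^r\to-\infty$ uniformly on the support of $f$. Hence every multiple of $f$ satisfies (13).

Apply Lemma 8(a) with $d=1$ and $K=[-a,a]$, and let $a\to\infty$. The minimax risk for a normal mean in $[-a,a]$ tends to $1$, so

$$\liminf_{n\to\infty}16\pi^2e^{2\beta T^r}R_n\ge\Theta(f)^2 .$$

The function $f_*(s)=-se^{\gamma s}I(s<0)$ is continuous and vanishes at $0$, so it is a limit in $\mathcal H_1$ of functions in $C_c^\infty(-\infty,0)$. It has $\Theta(f_*)=1/(4\gamma^2)$ and $\mathcal I_m(f_*)=1/(2\gamma^2)$. Therefore $\Theta(f)^2$ can be taken arbitrarily close to

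$$\frac{\Theta(f_*)^2}{\mathcal I_m(f_*)}=\frac1{8\gamma^2}.$$

Since $R_n\le R_n^{\rm lin}$, this matches the upper bound of Section 5 and proves Theorem 2. □
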